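# Capacitated Partition Vertex Cover by Rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Capacitated Partition Vertex Cover (C-PVC), the edges of a hypergraph of rank $f$ are split into $\omega$ groups, and a given number of edges from each group must be assigned to vertices of limited capacity. Dabas, Khuller and Rivkin gave (i) an $(f+1)$-approximation for weighted soft capacities, in polynomial time for constant $\omega$, and (ii) an $(f+\epsilon)$-approximation for unweighted hard capacities, in time $n^{O(\omega/\epsilon)}$. Their first proof uses a configuration LP and their second uses iterative rounding.

We derive both theorems from one short lemma that uses neither technique. We rescale the vertices of small LP value, take an extreme point of the resulting family of solutions, and round up. The same lemma gives ratio $f$ for both variants when $f\ge3$ and $\omega$ is constant.

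## 1 Introduction

*Vertex Cover* asks for a cheapest set of vertices that meets every edge. If edges have at most $f$ vertices, keeping the vertices of LP value at least $1/f$ gives an $f$-approximation. Two well-studied extensions break this rounding.

The first adds capacities. With *soft* capacities, a vertex may be bought repeatedly, and Guha et al. [7] gave a 2-approximation for weighted graphs. With *hard* capacities, the number of copies is limited. Chuzhoy and Naor [5] showed that the weighted problem is then as hard as Set Cover. For unweighted hypergraphs, Cheung, Goemans and Wong [4] obtained ratio $2f$ from two LPs, and Kao [8] and Wong [14] reached $f$ by iterative rounding.

The second extension splits the edges into $\omega$ groups, each with a coverage quota. Bera et al. [3] introduced this problem and proved it Set Cover hard for unbounded $\omega$. For constant $\omega$, Bandyapadhyay, Banik and Bhore [1] gave a $(2+\epsilon)$-approximation on unweighted graphs. Liu and Li [10] and Dabas, Khuller and Rivkin [6a] then handled weights. The latter authors combined the two extensions in [6b].

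**Definition (C-PVC).** The input is a hypergraph $(V,E)$ with $n$ vertices and $m$ edges, each edge of size at most $f$. Vertex $v$ has a weight $w_v\ge0$ and an integer capacity $k_v\ge1$. The edges are partitioned into groups $E_1,\dots,E_\omega$ with positive integer quotas $\rho_1,\dots,\rho_\omega$.

A vector $x\in\mathbb Z_{\ge0}^V$ is a *cover* if at least $\rho_g$ edges of every group $E_g$ can be assigned, each to one of its own vertices, so that every $v$ receives at most $k_vx_v$ edges. We seek a cover that minimizes $w\cdot x$. The *soft* variant has no further condition. The *hard* variant requires $x\le1$.

We give new proofs of the two main theorems of [6b]. Running times omit a factor polynomial in the input size.

**Theorem 1.** *For constant $\omega$, weighted soft C-PVC has a polynomial-time $(f+1)$-approximation.*

**Theorem 2.** *For every fixed $\epsilon>0$, unweighted hard C-PVC has an $(f+\epsilon)$-approximation running in time $n^{O(\omega/\epsilon)}$.*

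Dabas et al. ask whether the ratio in Theorem 1 can be lowered to $f$. Our lemma also shows that it can when $f\ge3$.

**Theorem 3.** *Let $f\ge2$ and let $t$ be a positive integer. Both variants above have a $\max\{f,\,2+\omega/t\}$-approximation running in time $(n+m)^{O(t)}$. In particular, $t=\omega$ gives ratio $f$ for every $f\ge3$.*

**Related Work.** For a single group, soft capacities were treated by Bar-Yehuda et al. [2] and Mestre [11], and hard capacities by Kao et al. [9]. The paper [6b] also contains an independent result on edge covers, which we do not revisit.

**Organization of the paper.** Section 2 proves the rounding lemma and Theorem 1. Sections 3 and 4 deduce Theorems 2 and 3. Two routine statements, marked (†), are proved in the Appendix. We rely only on integrality of maximum flows and standard facts about linear programs.

### 1.1 Technical Challenges and Key Ideas

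Call a vertex *high* if its LP value is at least $1/f$, and *low* otherwise. High vertices can be rounded up at a loss of a factor $f$. The difficulty is to remove almost all low vertices while respecting quotas and capacities.

**Soft C-PVC.** The proof in [6b] reroutes every edge through a case analysis. It then writes a configuration LP for the low vertices and proves that LP feasible by a convex decomposition.

We instead give each low vertex one variable in $[0,1/f]$, which scales all of its assignments. On each edge, the high vertices keep their shares of whatever the low vertices leave. They always leave between $1/f$ and $1$, so *the load of a high vertex varies by a factor of at most $f$*. Hence either one copy of that vertex always suffices, or its load always pays for rounding it up. Only the $\omega$ quotas remain as constraints, so an extreme point has at most $\omega$ low vertices.

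**Hard C-PVC.** Here [6b] uses a separate iterative algorithm, modeled on [14]. We use the same lemma as before. Each vertex that reaches its copy limit allows one more low vertex, and has enough slack to pay for it.

**Borrowed ideas.** The closest earlier arguments are the second-stage covering LPs of Cheung et al. [4] and Wong [14, Section 4]. They too scale each low vertex together with its assignments. Wong stops and re-solves whenever a high vertex cannot absorb the change. Our contribution is a way of absorbing it that stays valid on the whole box, together with the factor-$f$ bound on loads. This makes iteration unnecessary.

The other ingredients are known:

- Charging low vertices to vertices at their limit comes from [8, 14].
- The sparse LP with $\omega$ constraints and the enumeration of small covers come from [1].
- Guessing the $\omega$ heaviest vertices comes from [6a, 6b].
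- Sharing coverage proportionally among high vertices appears in one case of the rounding in [6b].
- Our split of the high vertices resembles the split by degree in [7].

## 2 Soft-Capacitated Weighted Partition Vertex Cover

We use the standard relaxation, with a copy limit $b_v\in\mathbb Z_{\ge0}\cup\{\infty\}$ for each vertex. Write $\delta(v)$ for the set of edges containing $v$. The program $\mathrm{LP}(b)$ minimizes $w\cdot x$ subject to $0\le x\le b$ and

$$
\begin{aligned}
\sum_{v\in e}y_{e,v}&\le1 &&\forall e\in E, &&(1)\\
\sum_{e\in E_g}\sum_{v\in e}y_{e,v}&\ge\rho_g &&\forall g\in\{1,\dots,\omega\}, &&(2)\\
\sum_{e\in\delta(v)}y_{e,v}&\le k_vx_v &&\forall v\in V, &&(3)\\
0\le y_{e,v}&\le x_v &&\forall v\in e\in E. &&(4)
\end{aligned}
$$

Every cover $x\le b$, together with its assignment, is feasible for $\mathrm{LP}(b)$. As in [5, 13, 6b], only $x$ needs to be rounded.

**Lemma 4 (†).** *If $x\in\mathbb Z_{\ge0}^V$ and $y\ge0$ satisfy (1)–(3), then $x$ is a cover. In polynomial time one can test whether a vector is a cover and, if so, find an assignment.*

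### 2.1 The Residual LP

All three theorems rest on the next lemma, which is proved in Subsections 2.2 and 2.3.

**Lemma 5.** *Given a feasible solution $\langle x,y\rangle$ of $\mathrm{LP}(b)$, one can compute in polynomial time a vector $\hat x\ge0$ such that:*

1. *$\lceil\hat x\rceil$ is a cover and $\lceil\hat x\rceil\le b$;*
2. *$w\cdot\hat x\le w\cdot x$;*
3. *$|F|\le\omega+|B|$, where $F=\{v:0<\hat x_v<1/f\}$ and $B=\{v:1/f<\hat x_v=b_v\}$.*

**Proof of Theorem 1.** The case $f=1$ is solved exactly by a dynamic program (†), so let $f\ge2$. Then

$$\lceil a\rceil\le fa\qquad\text{for all }a\ge1/f. \tag{5}$$

Indeed, $\lceil a\rceil=1$ if $a\le1$, and $\lceil a\rceil<2a$ otherwise.

Add $\omega$ isolated vertices of weight zero, so that some optimal cover uses at least $\omega$ distinct vertices. Guess the set $M$ of its $\omega$ heaviest vertices. Call $v$ *allowed* if $v\in M$ or $w_v\le\min_{u\in M}w_u$. Set $b_v=\infty$ for allowed vertices and $b_v=0$ for the rest. The optimal cover uses only allowed vertices, so this residual $\mathrm{LP}(b)$ has value at most $\mathrm{OPT}$.

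Apply Lemma 5 to an optimal solution of this LP. No limit is both finite and positive, so $B=\emptyset$ and $|F|\le\omega$. The vertices of $F$ are allowed, and $M$ consists of $\omega$ heaviest allowed vertices. Thus $w(F)\le w(M)\le\mathrm{OPT}$. By (5),

$$w\cdot\lceil\hat x\rceil\le f\,w\cdot\hat x+w(F)\le(f+1)\,\mathrm{OPT}.\qquad\blacksquare$$

### 2.2 The Rounding Scheme

Fix a feasible solution $\langle x,y\rangle$. Delete the vertices with $x_v=0$ and give them $\hat x_v=0$. Split the remaining vertices into

$$L=\{v:x_v<1/f\},\qquad H=\{v:x_v\ge1/f\}.$$

Let $Q=[0,1/f]^L$, and let $z^0\in Q$ be the restriction of $x$ to $L$. We attach a pair $\langle\tilde x(z),\tilde y(z)\rangle$ to each $z\in Q$.

First scale the assignments of the low vertices, and let $r_e(z)$ be the part of edge $e$ that they leave:

$$\tilde y_{e,v}(z)=y_{e,v}\,\frac{z_v}{x_v}\quad(v\in L),\qquad r_e(z)=1-\sum_{v\in e\cap L}\tilde y_{e,v}(z).$$

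By (4), each term of this sum lies in $[0,1/f]$, so $r_e(z)\ge0$. An edge that meets $H$ has at most $f-1$ low vertices, so for such an edge

$$1/f\le r_e(z)\le1=r_e(0). \tag{6}$$

Next let each high vertex keep its share of that part:

$$\tilde y_{e,v}(z)=y_{e,v}\,\frac{r_e(z)}{r_e(z^0)}\quad(v\in H).$$

Write $\ell_v(z)=\sum_{e\in\delta(v)}\tilde y_{e,v}(z)$ for the load of $v$. Applying (6) to each term gives

$$\ell_v(0)/f\le\ell_v(z)\le\ell_v(0)\qquad(v\in H). \tag{7}$$

Call a high vertex *busy* if $\ell_v(0)>k_v$. This property does not depend on $z$. Finally, set

$$
\tilde x_v(z)=\begin{cases}
z_v&\text{if }v\in L,\\
\ell_v(z)/k_v&\text{if }v\text{ is busy},\\
x_v&\text{if }v\text{ is high and not busy}.
\end{cases}
$$

Both $\tilde x$ and $\tilde y$ are affine in $z$. Moreover $\tilde y(z^0)=y$, and hence $\tilde x(z^0)\le x$ by (3).

**Lemma 6.** *For every $z\in Q$:*

- *(a) $\tilde y(z)$ is nonnegative and satisfies (1);*
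- *(b) $\ell_v(z)\le k_v\lceil\tilde x_v(z)\rceil$ for every $v$;*
- *(c) $\tilde x_v(z)\ge1/f$ for every high $v$, with strict inequality if $v$ is busy.*

**Proof.** (a) Nonnegativity is clear. Constraint (1) for $y$ says that $\sum_{v\in e\cap H}y_{e,v}\le r_e(z^0)$. Therefore $\sum_{v\in e\cap H}\tilde y_{e,v}(z)\le r_e(z)$, which is (1) for $\tilde y(z)$.

(b) For low $v$, scaling (3) gives $\ell_v(z)\le k_vz_v$. For busy $v$, the claim holds by definition. For any other $v$, (7) gives $\ell_v(z)\le\ell_v(0)\le k_v\le k_v\lceil x_v\rceil$.

(c) For busy $v$, (7) gives $\ell_v(z)\ge\ell_v(0)/f>k_v/f$. Any other high vertex keeps its value $x_v\ge1/f$. $\blacksquare$

### 2.3 The Box LP

It remains to choose $z$. Consider the linear program

$$
\begin{aligned}
\text{minimize}\quad&w\cdot\tilde x(z)&&\text{(LP-BOX)}\\
\text{subject to}\quad&\sum_{e\in E_g}\sum_{v\in e}\tilde y_{e,v}(z)\ge\rho_g&&\forall g\in\{1,\dots,\omega\},\\
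&\tilde x_v(z)\le b_v&&\forall\text{ busy }v\text{ with }b_v<\infty,\\
&z\in Q.
\end{aligned}
$$

**Proof of Lemma 5.** The point $z^0$ is feasible for LP-BOX and has value at most $w\cdot x$. Compute an optimal extreme point $\hat z$ and put $\hat x=\tilde x(\hat z)$. This gives part 2.

By Lemma 6(a,b) and the group constraints of LP-BOX, the pair $\langle\lceil\hat x\rceil,\tilde y(\hat z)\rangle$ satisfies (1)–(3). So $\lceil\hat x\rceil$ is a cover by Lemma 4. A busy vertex has $\hat x_v\le b_v$ by LP-BOX, and every other vertex has $\lceil\hat x_v\rceil\le\lceil x_v\rceil$. The limits are integral or infinite, so part 1 follows.

By Lemma 6(c), $F$ is exactly the set of coordinates of $\hat z$ strictly between $0$ and $1/f$. At least $|L|$ constraints are tight at an extreme point, and exactly $|L|-|F|$ of the bounds defining $Q$ are tight at $\hat z$. Hence at least $|F|$ other constraints are tight. At most $\omega$ of them are group constraints. Each of the rest belongs to a busy vertex with $\hat x_v=b_v$, and this vertex lies in $B$ by Lemma 6(c). This proves part 3. $\blacksquare$

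### 2.4 The Full Algorithm

For $f\ge2$, the algorithm of Theorem 1 is as follows.

1. For each set $M$ of $\omega$ vertices, solve the residual LP. If it is feasible, solve LP-BOX and record $\lceil\hat x\rceil$.
2. Return the cheapest recorded cover, with an assignment from Lemma 4.

There are $\binom{n+\omega}{\omega}\le(n+1)^\omega$ guesses. Each requires two LPs whose size is polynomial in the input, regardless of $\omega$.

## 3 Hard Capacitated Unweighted Partition Vertex Cover

### 3.1 Algorithm

Test all vertex sets of size at most $\omega/\epsilon$ using Lemma 4, and return a smallest cover among them if there is one. Otherwise solve $\mathrm{LP}(b)$ with $w\equiv b\equiv1$, apply Lemma 5, and return $\lceil\hat x\rceil$. The running time is $n^{O(\omega/\epsilon)}$.

### 3.2 Analysis

**Proof of Theorem 2.** If the enumeration finds a cover, that cover is optimal. So assume $\omega<\epsilon\,\mathrm{OPT}$, and let $U=\{v:\hat x_v\ge1/f\}$, which contains $B$.

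Every $v\in U$ has $f\hat x_v\ge1$. Every $v\in B$ has $\hat x_v=1>1/f$, so $f\hat x_v=f\ge2$. The size of the returned cover is therefore

$$|U|+|F|\le|U|+|B|+\omega\le f\sum_v\hat x_v+\omega\le(f+\epsilon)\,\mathrm{OPT}.\qquad\blacksquare$$

**Remark.** Suppose that all edges must be covered. Then every edge meets $H$, and $\tilde y(z)$ covers it fully for every $z\in Q$. The group constraints can be dropped from LP-BOX, and the additive $\omega$ disappears. This recovers ratio $f$ for hard capacities [8, 14] without iterative rounding.

## 4 A Sharper Ratio

**Proof of Theorem 3.** Let $x^*$ be an optimal cover. We may assume $x^*\le m$. If it uses fewer than $t$ distinct vertices, enumeration finds it. Otherwise guess the set $M$ of its $t$ heaviest vertices, together with their multiplicities. Put

$$\mu=\min_{v\in M}w_v,\qquad C=\sum_{v\in M}w_vx^*_v\ge t\mu.$$

Set $b_v=x^*_v$ on $M$. Outside $M$, set $b_v=0$ if $w_v>\mu$, and otherwise keep the original limit, $\infty$ or $1$. Let $w'$ be zero on $M$ and equal to $w$ elsewhere. Solve $\mathrm{LP}(b)$ and apply Lemma 5, both with weights $w'$. Since $x^*$ is feasible, $w'\cdot\hat x\le\mathrm{OPT}-C$.

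In the cover $\lceil\hat x\rceil$, the vertices of $M$ cost at most $C$. Those of $F\setminus M$ cost at most $\mu|F|\le\mu(\omega+t)+\mu|B\setminus M|$. By (5), every other vertex costs at most $fw_v\hat x_v$.

In the soft variant, $B\setminus M$ is empty. In the hard variant, each $v\in B\setminus M$ has $w_v=\hat x_v=\mu=1$, so $fw_v\hat x_v\ge2$ pays for both $v$ and its term $\mu$. In either case the total cost is at most

$$C+\mu(\omega+t)+f\,w'\cdot\hat x\le\Big(2+\frac\omega t\Big)C+f(\mathrm{OPT}-C)\le\max\Big\{f,\,2+\frac\omega t\Big\}\,\mathrm{OPT}.$$

There are $(n+m)^{O(t)}$ guesses, and we return the cheapest cover found. $\blacksquare$

## 5 Conclusion

One rescaling of the LP solution handles both soft and hard capacities under group quotas. For graphs, Theorem 3 gives ratio $2+\epsilon$. We do not know whether ratio exactly $2$ is achievable for every constant $\omega$. The question from [6b] of removing $\omega$ from the exponent of the running time is also left open.

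## A Remaining Proofs from Section 2

**Proof of Lemma 4.** Build a network with the following arcs:

- from the source to each group $g$, with capacity $\rho_g$;
- from $g$ to each $e\in E_g$, with capacity $1$;
- from $e$ to each $v\in e$, with capacity $1$;
- from each $v$ to the sink, with capacity $k_vx_v$.

Integral flows of value $\sum_g\rho_g$ are exactly the valid assignments of $\rho_g$ edges from each group. Given $y$, scale it down within each group until (2) is tight. This yields a fractional flow of value $\sum_g\rho_g$. A network with integer capacities has an integral maximum flow, computable in polynomial time [12]. Both claims follow. $\blacksquare$

**The case $f=1$ of Theorem 1.** No edge is shared by two vertices. A solution therefore chooses, for each $v$ and $g$, an integer $0\le a_{v,g}\le|\delta(v)\cap E_g|$, subject to $\sum_va_{v,g}\ge\rho_g$. Vertex $v$ costs $w_v\lceil\sum_ga_{v,g}/k_v\rceil$.

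Process the vertices one at a time, and store the least cost of reaching each vector of group totals in $\{0,\dots,m\}^\omega$. This finds an optimal cover in time $(m+1)^{O(\omega)}$. $\blacksquare$
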